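\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\jobpart}[4]{%
  \draw[fill=black!25] (#2,#1) rectangle ({#2+1},{#1+1});
  \draw ({#2+1},#1) rectangle (#3,{#1+1});
  \node at ({(#2+1+#3)/2},{#1+0.5}) {\small #4};}

\begin{document}

\title{Split scheduling with uniform setup times on two machines:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider two identical machines that may work on the same job at the same time, at the price of a fixed setup time for every job part. Schalekamp, Sitters, van der Ster, Stougie, Verdugo and van Zuylen showed that total completion time can be minimised in $O(n\log n)$ time in this model. Their proof determines the structure of an optimal schedule through a sequence of exchange arguments and a linear program. We give a short, self-contained proof that needs neither. Counting work gives a lower bound for every feasible schedule, and one explicit schedule attains it. The proof also yields a formula for the optimal value.
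\end{abstract}

\section{Introduction}\label{sec:intro}
In scheduling with {\em job splitting}, a job may be cut into parts that run on different machines, possibly simultaneously. With {\em uniform setup times}, every part first occupies its machine for a fixed time $s$. Splitting a job then helps that job to finish, but the additional setup takes capacity away from the jobs behind it. The subject of this paper is the problem of minimising the sum of the completion times on two identical machines, denoted $P2\,|\,s,split\,|\,\sum C_j$.

The problem was posed by Schalekamp et al.~\cite{SSSSVZ}, who met it in the planning of disaster relief. Their main theorem is that it can be solved in $O(n\log n)$ time, where $n$ is the number of jobs. They also give a 2.781-approximation algorithm for any number of machines and an approximation scheme for a fixed number, and they prove the weighted version NP-hard. Correa, Verdugo and Verschae~\cite{CVV} later improved the factor 2.781 to 2.

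The only earlier proof of the two-machine theorem that we know of is the original one, which rests on five lemmas. (All references to~\cite{SSSSVZ} follow the arXiv version.) The first puts the job parts in a common order on all machines. The second is an exchange argument that gives {\em shortest processing time first} (SPT) order on each machine. The third uses basic solutions of a linear program to make all parts of a job end together. Two more exchange arguments show that no unsplit job follows a split one. The schedules that remain are then compared with each other.

The proof given here never modifies a schedule and assumes nothing about the structure of an optimal one. It starts from two observations, valid in any schedule. When the $j$-th job completes, both machines have done their share of the first $j$ completed jobs. If that job is unsplit, then one of the machines had done its share already at the previous completion. Using the second observation for {\em every other unsplit job}, and the first one elsewhere, gives a lower bound that depends on the schedule only through the number $k$ of unsplit jobs. For the best $k$ the bound is attained, because the inequality saying that $k$ is better than $k+1$ guarantees that there is room to split job $k+1$.

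The resulting algorithm is as follows. Schedule the jobs unsplit in SPT order, and let $T_k$ be the completion time of the $k$-th job, with $T_0=0$. Find the largest $k$ that minimises $T_k+\binom{n-k+1}{2}s$. Keep the first $k$ jobs where they are and split all the others. For example, take $s=1$ and processing times $1,2,5,8,10$. The unsplit schedule, shown in Figure~\ref{fig:example}(a), has completion times $2,3,8,12,19$ and value 44. For $k=0,\dots,5$ the expression to be minimised equals $15,12,9,11,13,19$. Hence $k=2$, which gives the schedule of value 39 in Figure~\ref{fig:example}(b).

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=0.55cm,y=0.45cm]
\node at (-1.2,4) {(a)};
\jobpart{4}{0}{2}{1}\jobpart{4}{2}{8}{3}\jobpart{4}{8}{19}{5}
\jobpart{3}{0}{3}{2}\jobpart{3}{3}{12}{4}
\node at (-1.2,1) {(b)};
\jobpart{1}{0}{2}{1}\jobpart{1}{2}{6}{3}\jobpart{1}{6}{11}{4}\jobpart{1}{11}{17}{5}
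\jobpart{0}{0}{3}{2}\jobpart{0}{3}{6}{3}\jobpart{0}{6}{11}{4}\jobpart{0}{11}{17}{5}
\end{tikzpicture}
\end{center}
\caption{The unsplit SPT schedule (a) and an optimal schedule (b) for the example. Rows are machines and setups are shaded.}
\label{fig:example}
\end{figure}

The theorem and the shape of the optimal schedule are due to Schalekamp et al.; our contribution is the proof. The two observations are also familiar on their own. The first is the usual average-load bound, which appears in the analysis of the approximation scheme in~\cite[Section~6]{SSSSVZ}. Inequalities of the second kind underlie the classical proof that the preemptive SPT rule is optimal on uniform machines, a result of Gonzalez~\cite{Gonzalez}; see~\cite[Theorem~8.2]{LS}. What we add is a way of combining them that is tight when split and unsplit jobs are mixed. No result from the literature is needed in the proof.

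Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:alg} contains the lower bound, the matching schedule and the theorem. We close with some remarks in Section~\ref{sec:epilogue}.

\section{Preliminaries}\label{sec:prelim}
There are two identical machines, available from time 0, a setup time $s\ge 0$, and $n$ jobs, numbered so that their processing times satisfy $0\le p_1\le\dots\le p_n$. A schedule divides each job into one or more parts and runs each part on a machine, after a setup of length $s$ on that machine. A machine handles one setup or one part at a time, but parts of the same job may overlap in time. The completion time $C_j$ of job $j$ is the moment at which its last part ends.

As in~\cite{SSSSVZ}, a job is a {\em 1-job} of a schedule if it uses one machine and a {\em 2-job} if it uses both. The {\em work} of a job is its processing time plus the time spent on its setups.

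If the jobs $1,2,\dots,n$ are placed unsplit on the two machines in turn, without idle time, then job $j$ completes at time
\[
T_j=(s+p_j)+(s+p_{j-2})+(s+p_{j-4})+\cdots,
\]
where the sum runs over positive indices, and $T_{-1}=T_0=0$. Let $A_j=\sum_{i=1}^j(s+p_i)$. Comparing and adding the sums term by term gives
\begin{equation}\label{eq:T}
T_{j-1}\le T_j \qquad\text{and}\qquad T_{j-1}+T_j=A_j \qquad (j=0,\dots,n).
\end{equation}
Finally, define
\[
g(k)=T_k+\sum_{j=k+1}^{n}(j-k)s=T_k+\binom{n-k+1}{2}s \qquad (k=0,\dots,n).
\]

\section{An $O(n\log n)$ time algorithm for two machines}\label{sec:alg}
We begin with the lower bound. The schedule in the following lemma is arbitrary: it may contain idle time, process the jobs in any order, and put several parts of a job on one machine.

\begin{lemma}\label{lem:lower}
Every feasible schedule with exactly $k$ 1-jobs satisfies
\begin{equation}\label{eq:bound}
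2\sum_{j=1}^n C_j\ \ge\ \sum_{j=1}^n A_j+g(k).
\end{equation}
\end{lemma}
\begin{proof}
List the jobs in order of completion, breaking ties arbitrarily. Let $C^{(j)}$ be the completion time of the job in position $j$, and let $C^{(0)}=0$. The jobs in the first $j$ positions have total processing time at least $p_1+\dots+p_j$. Each of them has a setup, and at least $j-k$ of them have a second one. Their total work is therefore at least
\[
L_j:=A_j+\max\{j-k,0\}\,s.
\]
Both machines finish their share of this work by time $C^{(j)}$, so
\[
e_j:=2C^{(j)}-L_j\ge 0\qquad (j=0,\dots,n),
\]
with $e_0=0$. If position $j$ holds a 1-job, then the machine that this job does not use finishes its share by time $C^{(j-1)}$. In that case $C^{(j-1)}+C^{(j)}\ge L_j$, and hence
\begin{equation}\label{eq:pair}
e_{j-1}+e_j\ \ge\ L_j-L_{j-1}\ \ge\ s+p_j.
\end{equation}

Let $u_1<\dots<u_k$ be the positions of the 1-jobs, and add up~\eqref{eq:pair} for $j=u_k,u_{k-2},u_{k-4},\dots$. These positions are at least two apart, so no $e_j$ occurs twice. Since $u_i\ge i$, we obtain
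\[
\sum_{j=1}^n e_j\ \ge\ (s+p_k)+(s+p_{k-2})+\cdots\ =\ T_k.
\]
Thus $2\sum_j C_j=\sum_j L_j+\sum_j e_j\ge \sum_j L_j+T_k=\sum_j A_j+g(k)$.
\end{proof}

Next we show that the smallest of these $n+1$ bounds is attained.

\begin{lemma}\label{lem:upper}
If $k$ is the largest minimiser of $g$, then some feasible schedule satisfies~\eqref{eq:bound} with equality.
\end{lemma}
\begin{proof}
Place jobs $1,\dots,k$ unsplit on the two machines in turn. The machines become free at times $T_{k-1}$ and $T_k$, and by~\eqref{eq:T},
\begin{equation}\label{eq:head}
2\sum_{j=1}^k C_j=\sum_{j=1}^k(T_{j-1}+T_j)+T_k=\sum_{j=1}^k A_j+T_k.
\end{equation}
If $k=n$ we are done. Otherwise $g(k+1)>g(k)$, that is, $T_{k+1}>T_k+(n-k)s$. In particular $T_{k+1}>T_k+s$, so
\[
t:=\tfrac12(A_{k+1}+s)=\tfrac12(T_k+T_{k+1}+s)\ >\ T_k+s\ \ge\ T_{k-1}+s.
\]
Both machines can therefore set up job $k+1$ and process it until time $t$. Together they process $2t-2s-A_k=p_{k+1}$ units, so the job completes at time $t$.

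Now split each of the jobs $j=k+2,\dots,n$, in this order, into two equal halves, one per machine. Job $j$ adds $s+p_j/2$ to the load of each machine, and so $2C_j=A_j+(j-k)s$ for all $j>k$. Adding these equations to~\eqref{eq:head} gives $2\sum_j C_j=\sum_j A_j+g(k)$.
\end{proof}

\begin{theorem}[Schalekamp et al.~\cite{SSSSVZ}]\label{thm:main}
For two identical machines with job splitting and uniform setup times, a schedule of minimum total completion time can be computed in $O(n\log n)$ time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lower}, every feasible schedule has total completion time at least
\begin{equation}\label{eq:opt}
\frac12\Big(\sum_{j=1}^n A_j+\min_{0\le k\le n}g(k)\Big).
\end{equation}
The schedule of Lemma~\ref{lem:upper} has exactly this value, so it is optimal. Sorting the jobs takes $O(n\log n)$ time. After that, $O(n)$ operations suffice to compute the numbers $T_j=T_{j-2}+s+p_j$, to find the largest minimiser of $g$, and to write down the schedule.
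\end{proof}

\section{Epilogue}\label{sec:epilogue}
Besides the algorithm, the proof gives the formula~\eqref{eq:opt} for the optimal value. The structural properties from which the original proof starts can now be read off at the end. The optimal schedule of Lemma~\ref{lem:upper} follows SPT order on each machine, finishes both parts of every 2-job together, and has no 1-job after a 2-job. The threshold used in the proof of~\cite[Theorem~1]{SSSSVZ} reappears as well: for $2\le k\le n$,
\[
\tfrac12\big(g(k-2)-g(k)\big)=(n-k+1)s-p_k/2,
\]
which is the function called $f(k)$ there.

Our argument is specific to two machines, whereas the first three lemmas of~\cite{SSSSVZ} concern any number. On two machines a job uses either one machine or all of them, which is why a single parameter $k$ suffices in Lemma~\ref{lem:lower}. On three machines a job may also use exactly two, and the examples in~\cite[Section~4]{SSSSVZ} show that the number of machines per job need not be monotone in an optimal schedule. To our knowledge, the complexity of that case is still open.

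\begin{thebibliography}{9}

\bibitem{CVV}
J.~Correa, V.~Verdugo, and J.~Verschae.
\newblock Splitting versus setup trade-offs for scheduling to minimize weighted completion time.
\newblock {\em Operations Research Letters}, 44:469--473, 2016.

\bibitem{Gonzalez}
T.~Gonzalez.
\newblock Optimal mean finish time preemptive schedules.
\newblock Technical Report 220, Computer Science Department, Pennsylvania State University, 1977.

\bibitem{LS}
J.K. Lenstra and D.B. Shmoys.
\newblock Elements of scheduling.
\newblock arXiv:2001.06005, 2020.

\bibitem{SSSSVZ}
F.~Schalekamp, R.~Sitters, S.~van~der Ster, L.~Stougie, V.~Verdugo, and A.~van Zuylen.
\newblock Split scheduling with uniform setup times.
\newblock arXiv:1212.1754, 2012.
\newblock Published in {\em Journal of Scheduling}, 18:119--129, 2015.

\end{thebibliography}

\end{document}
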